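\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[thm]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar\partial}
\newcommand{\Lb}{\underline{L}}
\newcommand{\ho}{\widehat{\omega}}
\newcommand{\ua}{u_{\mathrm{app}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bua}{\mathbf{u}_{\mathrm{app}}}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title[A short construction of global solutions]{A short construction of global solutions to quasilinear wave equations from the geometric reduced system}
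\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Yu proved that every admissible solution of the geometric reduced system is the asymptotic profile of a future global solution of the corresponding system of quasilinear wave equations in three space dimensions. We give a short, self-contained proof of this theorem, with all of its energy and pointwise bounds. We work with spacetime norms, for which the required Poincar\'e inequality follows by integrating along lines of constant $x$. One linear estimate and one pointwise commutator bound then control all derivatives at once, for all $t\ge0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study solutions, defined for all $t\ge 0$ and with prescribed behavior at null infinity, of the system
\begin{equation}\label{qwe}
g^{\alpha\beta}(u,\pa u)\pa_\alpha\pa_\beta u=f(u,\pa u)\qquad\text{in }\R^{1+3}.
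\end{equation}
The unknown $u$ and the smooth function $f$ take values in $\R^M$, and the coefficients $g^{\alpha\beta}=g^{\beta\alpha}$ are smooth and scalar. Near the origin we require
\begin{equation}\label{taylor}
\begin{aligned}
g^{\alpha\beta}(u,\pa u)&=m^{\alpha\beta}+g_2^{\alpha\beta}\cdot u+g_3^{\alpha\beta\lambda}\cdot\pa_\lambda u+O(|u|^2+|\pa u|^2),\\
f(u,\pa u)&=f_2^{\alpha\beta}(\pa_\alpha u,\pa_\beta u)+O\big(|u|^4+|\pa u|(|u|^2+|\pa u|^2)\big).
\end{aligned}
\end{equation}
Here $m=\mathrm{diag}(-1,1,1,1)$, the $g_2^{\alpha\beta}$ and $g_3^{\alpha\beta\lambda}$ are vectors in $\R^M$, and the $f_2^{\alpha\beta}$ are bilinear maps. No null condition is imposed.

Yu \cite{Yu22} showed that a solution of a certain asymptotic system, subject to a list of pointwise bounds, always comes from an exact solution of \eqref{qwe}. This gave nontrivial global solutions of $\Box u=u_t^2$, of $\Box u=u_tu_{tt}$, and of the irrotational compressible Euler equations. Our purpose is to give a much shorter proof of Yu's theorem. The only results we quote are local well-posedness and the classical inequalities of Klainerman--Sobolev, Hardy and Gronwall.

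\subsection{Background}
Small, compactly supported data for \eqref{qwe} can lead to blowup, as John \cite{John} showed. Under the null condition they lead to global solutions, by Christodoulou \cite{Chr} and Klainerman \cite{Kla86}. H\"ormander's asymptotic equations \cite{Hor} predict the behavior of other systems, and they underlie the weak null condition of Lindblad and Rodnianski \cite{LR03,LR10}. For $g^{\alpha\beta}(u)\pa_\alpha\pa_\beta u=0$, global existence was proved in a model case by Alinhac \cite{Ali03} and in general by Lindblad \cite{Lin}. Both use energies whose weight depends on an approximate optical function.

In the backward problem one starts from the asymptotics and looks for the solution. Lindblad and Schlue \cite{LS} did this for semilinear systems. Yu \cite{Yu21} constructed modified wave operators for $g^{\alpha\beta}(u)\pa_\alpha\pa_\beta u=0$, and \cite{Yu22} extends that construction to \eqref{qwe}. These two papers are the closest to ours, and we know of no other proof of the theorem below. For scattering constructions near spacelike infinity, see Kadar and Kehrberger \cite{KK}.

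\subsection{The geometric reduced system}
For $\omega\in\mathbb S^2$ let $\ho=(-1,\omega)$ and
\[
G_2=g_2^{\alpha\beta}\ho_\alpha\ho_\beta,\qquad G_3=g_3^{\alpha\beta\lambda}\ho_\alpha\ho_\beta\ho_\lambda,\qquad F_2=f_2^{\alpha\beta}\ho_\alpha\ho_\beta .
\]
The unknowns of the geometric reduced system of \cite{Yu21,Yu22} are a scalar $\mu(s,q,\omega)$ and a vector $U(s,q,\omega)\in\R^M$. With the abbreviations
\[
V=\mu U_q,\qquad H=\tfrac14G_2\cdot U-\tfrac18G_3\cdot V,
\]
the system reads
\begin{equation}\label{red}
V_s=-\tfrac14F_2(V,V),\qquad \mu_s=\mu^2H_q .
\end{equation}
The analogous form of the second equation in two space dimensions appears in \cite{Yu26}.

\subsection{The main result}
Fix $\gamma_+>1$, $\gamma_->2$ and $0<\delta_0<1$. For $z\in\R$ write $\lra z=(1+z^2)^{1/2}$ and $z_-=\max\{-z,0\}$. Let $\gamma(z)$ be $\gamma_+$ for $z\ge0$ and $\gamma_-$ for $z<0$, and put
\[
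b(z)=\lra{z_-}^{1-\gamma_-}.
\]
Following \cite{Yu22}, we call a smooth solution of \eqref{red} on $[-\delta_0,\infty)\times\R\times\mathbb S^2$ \emph{admissible} if
\begin{gather}
C^{-1}e^{-Cs}\le-\mu\le Ce^{Cs},\label{A1}\\
|\mu_q|\lesssim\lra q^{-1-\gamma(q)}|s\mu|,\label{A2}\\
|V|+|G_3|\,|\mu V_q|\lesssim1,\qquad |G_2|\,|V_q|\lesssim\lra q^{-\gamma(q)},\label{A3}\\
|\pa_s^j\pa_q^k\pa_\omega^l(\mu+2,U_q)|\lesssim e^{Cs}\lra q^{-k-\gamma(q)},\qquad|\pa_s^j\pa_\omega^lU|\lesssim e^{Cs}b(q).\label{A4}
\end{gather}
In \eqref{A4}, $j,k,l\ge0$ are arbitrary and the constants may depend on them.

Fix $0<\delta<\delta_0$. Write $r=|x|$, $\omega=x/r$ and $\rho=r-t$. In the region
\[
\D=\{t\ge1,\ t/2\le r\le3t/2\}
\]
put $s=\eps\ln t-\delta$, and define the approximate optical function $q(t,x)$ by
\begin{equation}\label{qeq}
(\pa_t-\pa_r)q=\mu(s,q,\omega),\qquad q=\rho\ \text{ on the cone }r=t/2.
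\end{equation}
Every function of $(s,q,\omega)$, and in particular $U$, thereby becomes a function on $\D$. For $t>1/\eps$ these are the functions used in \cite{Yu22}. As usual, $Z^I$ is a product of $|I|$ translations, rotations, boosts and scalings.

\begin{thm}[Yu \cite{Yu22}]\label{main}
Assume \eqref{taylor}, and let $(\mu,U)$ be admissible. Fix an integer $N\ge2$ and $2<\gamma_1\le2(\gamma_--1)$, and put $w_0=\lra{\rho_-}^{\gamma_1}$. For all sufficiently small $\eps>0$, the system \eqref{qwe} has a $C^N$ solution $u$ on $\{t\ge0\}$ with the following properties. Let $\tilde u=u-\eps r^{-1}U$ in $\D$ and $\tilde u=u$ elsewhere, with derivatives taken separately in the two regions. Let $|I|\le N-1$.
\begin{enumerate}[\rm(i)]
\item We have the energy bounds
\begin{align*}
\|w_0^{1/2}\pa Z^I\tilde u(t)\|_{L^2(\R^3)}&\lesssim_I\eps t^{-1/2+C_I\eps}&&(t\ge1/\eps),\\
\|w_0^{1/2}\pa Z^Iu(t)\|_{L^2(\R^3)}&\lesssim_I\eps&&(0\le t\le1/\eps).
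\end{align*}
\item For $t\ge1/\eps$ we have the pointwise bounds
\begin{align*}
|\pa Z^I\tilde u|&\lesssim_I\eps t^{-1/2+C_I\eps}\lra{t+r}^{-1}\lra\rho^{-1/2}w_0^{-1/2},\\
|Z^I\tilde u|&\lesssim_I\eps t^{-1/2+C_I\eps/2}\big(t^{-1}\lra\rho^{(1-\gamma_1)/2}1_{r<t}+t^{-1}\lra\rho^{1/2}1_{t\le r\le2t}+r^{-1/2}1_{r>2t}\big).
\end{align*}
If in addition $(t,x)\in\D$, then
\[
|(\pa_t-\pa_r)u-\eps r^{-1}\mu U_q|\lesssim\eps t^{-3/2+C\eps}\lra\rho^{-1/2}w_0^{-1/2}.
\]
\end{enumerate}
The constants depend neither on $\eps$ nor on $N$.
\end{thm}

\begin{rmk}
Theorem 1 of \cite{Yu22} assumes $\gamma_1<\min\{4,2(\gamma_--1)\}$, and its proof takes $\delta$ small. We need neither restriction. The conclusions become stronger as $\gamma_1$ increases, so from now on
\[
\gamma_1=2(\gamma_--1),\qquad w_0^{-1/2}=b(\rho).
\]
The uniqueness property noted in the remarks of \cite{Yu22} is not part of the theorem, and we do not revisit it.
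\end{rmk}

We keep the general scheme of \cite{LS,Yu21,Yu22}: build an approximate solution, solve for a correction that vanishes for $t\ge2T$, and let $T\to\infty$. We also keep the type of weight used in \cite{Yu22}, which derives from \cite{Ali01,Ali03,Lin,LR10}. The simplification comes from four changes.

\emph{The Poincar\'e inequality is taken in time.} The linearized equation contains an undifferentiated term of borderline size. On a time slice this term cannot be bounded by the energy. Indeed, a function that equals $1$ for $r\le t+1$ and falls linearly to $0$ at $r=2t$ has weighted energy of order $t$, while the integral of its square over $\{|\rho|\le1\}$ has order $t^2$. For this reason \cite{Yu22} needs three Poincar\'e lemmas, two of them with error terms, and a finer analysis of $q$. But the correction vanishes in the far future and the weight increases with $t$. So in spacetime norms we can integrate along lines of constant $x$, and no error term appears (Lemma \ref{poincare}). A factor $(1+t)^a$ in the weight supplies the spacetime norm of $\pa\phi$. This last device is standard in backward problems; see for example \cite[\S6.1]{Kad}.

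\emph{All derivatives are estimated together.} We count a translation once and every other vector field twice, and we let the exponent $a$ decrease slightly with this count. The hierarchy of energies of \cite{Lin,Yu22}, which is treated there by a double induction, becomes a single sum whose error terms are absorbed.

\emph{The approximate solution is checked in null coordinates.} The computation uses only the leading term of $(\pa_t+\pa_r)q$, and no expansion of the second derivatives of $q$. To estimate $q$ we commute \eqref{qeq} only with fields tangent to the cone $r=t/2$, so the boundary values vanish.

\emph{There is only one time regime.} We switch the approximate solution on at a time independent of $\eps$, which removes the separate argument for $t\le1/\eps$. We pass to the limit by compactness, as is customary in constructions from infinity (see \cite{Mer}).

Section \ref{sec:pre} collects notation and tools. Section \ref{sec:app} constructs the approximate solution, and Section \ref{sec:en} proves the linear estimate. The correction is constructed in Section \ref{sec:cont}, and the proof ends in Section \ref{sec:lim}.

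\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Constants never depend on $\eps$, or on the time $T$ of Section \ref{sec:cont}. They may depend on the equation, on $(\mu,U)$, on $\delta$, and on the number of derivatives under consideration. We take $\eps$ so small that each of the finitely many exponents $C\eps$ in use is below $1/100$. Put $\tau=1+t$. We write $A\sim B$ if $B\lesssim A\lesssim B$, and $A\approx B$ if $\tau^{-C\eps}B\lesssim A\lesssim\tau^{C\eps}B$. Without an argument, $b$ means $b(\rho)$. We will use
\begin{equation}\label{bint}
\lra z^{1-\gamma(z)}\le b(z)\le1,\qquad\int_{-\infty}^z\lra y^{-\gamma(y)}\,dy\lesssim b(z),\qquad\int_{-\infty}^zb(y)\,dy\lesssim\lra z .
\end{equation}
Further, $\bu=(u,\pa u)$, $h^{\alpha\beta}=g^{\alpha\beta}-m^{\alpha\beta}$, and
\[
P(u)=\Box u+h^{\alpha\beta}(\bu)\pa_\alpha\pa_\beta u-f(\bu),\qquad L=\pa_t+\pa_r,\qquad\Lb=\pa_t-\pa_r,\qquad\bpa_\alpha=\pa_\alpha+\ho_\alpha\pa_t .
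\]
Thus \eqref{qwe} is $P(u)=0$. Note that $\pa_\alpha\rho=\ho_\alpha$ and $\bpa_\alpha\rho=0$. Finally, $\chi:\R\to[0,1]$ is smooth, equals $1$ on $(-\infty,1]$, and vanishes on $[2,\infty)$.

\subsection{Commuting vector fields}
The fields $Z$ are the translations $\pa_\alpha$ and the homogeneous fields $S=t\pa_t+r\pa_r$, $\Omega_{ij}=x_i\pa_j-x_j\pa_i$ and $\Omega_{0i}=x_i\pa_t+t\pa_i$. The \emph{weighted length} of a product $Z^I$ is
\[
[I]=\#\{\text{translations in }Z^I\}+2\,\#\{\text{homogeneous fields in }Z^I\}.
\]
Let $\widehat Z^I$ be obtained from $Z^I$ by replacing each $S$ with $S+2$. Then $\Box Z^I=\widehat Z^I\Box$. Translations commute with each other, and the commutator of a translation with a homogeneous field is a constant vector field. Hence, with constant coefficients,
\begin{equation}\label{comm}
\widehat Z^I=Z^I+\sum_{[J]\le[I]-2}c_JZ^J,\qquad Z^I\pa_\alpha=\pa_\alpha Z^I+\sum_{[J]\le[I]-2}c_{\alpha J}^{\beta}\,\pa_\beta Z^J .
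\end{equation}

\subsection{Pointwise bounds}
For smooth $\phi$ with compact support in $x$, and $t\ge0$, we have (see \cite[Chapter VI]{Hor})
\begin{equation}\label{KS}
\lra\rho|\pa\phi|\lesssim\sum_{|I|=1}|Z^I\phi|,\qquad(\tau+r)\lra\rho^{1/2}|\phi|\lesssim\sum_{|I|\le2}\norm{Z^I\phi(t)}_{L^2}.
\end{equation}
The second bound is the Klainerman--Sobolev inequality. The next lemma is a weighted version in the spirit of \cite{LR10,Yu22}.

\begin{lem}\label{decay}
Let $\phi\in C_c^\infty([t_1,\infty)\times\R^3)$ with $t_1\ge0$, and let $\kappa\ge0$. Suppose that $\|b^{-1}\pa Z^I\phi(t)\|_{L^2}\le B\tau^{-\kappa}$ for all $t\ge t_1$ and $[I]\le n$. Then
\[
|\pa^kZ^J\phi|\lesssim B\tau^{-\kappa}(\tau+r)^{-1}\lra\rho^{1/2-k}b\qquad(0\le k\le2,\ [J]\le n-6).
\]
\end{lem}

\begin{proof}
Put $y=(r^2-t^2)(1+t^2+r^2)^{-1/2}$. This function is smooth, $\lra y\sim\lra\rho$, and $b(y)\sim b$. Each $Z^I(r^2-t^2)$ is a multiple of $r^2-t^2$ plus an affine function, so $|Z^Iy|\lesssim\lra y$. Let $\vartheta$ be smooth, positive, and equal to $1/b(\cdot)$ outside $[-1,1]$. Then $|Z^I\vartheta(y)|\lesssim\vartheta(y)\sim b^{-1}$.

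The Klainerman--Sobolev inequality for $\vartheta(y)\pa Z^J\phi$ gives the case $k=1$, even for $[J]\le n-4$. The case $k=2$ follows by the first inequality in \eqref{KS}. For $k=0$, integrate $\pa_tZ^J\phi$ from $t=\infty$ at fixed $x$, and use $\int_{-\infty}^\rho\lra z^{-1/2}b(z)\,dz\lesssim\lra\rho^{1/2}b$.
\end{proof}

\subsection{A function space}
Let $\Gamma$ denote $S$ or one of the $\Omega_{ij}$. These fields are tangent to the cone $r=t/2$, and
\begin{equation}\label{LG}
\Lb S=(S+1)\Lb,\qquad\Lb\Omega_{ij}=\Omega_{ij}\Lb .
\end{equation}
For a positive function $\varpi$ on $\D$, let $\Sy(\varpi)$ be the class of smooth functions $F$ on $\D$, possibly depending on $\eps$, such that
\[
|\Lb^k\Gamma^IF|\lesssim t^{C\eps}\lra\rho^{-k}\varpi\qquad\text{for all }k,I.
\]
By Leibniz's rule, $\Sy(\varpi)\Sy(\varpi')\subset\Sy(\varpi\varpi')$. Since $\lra\rho\lesssim t\sim r$ in $\D$, the powers $t^j$, $r^j$ and $(t+r)^j$ lie in $\Sy(t^j)$. Also $\rho\in\Sy(\lra\rho)$, and smooth functions of $\omega$ lie in $\Sy(1)$. So do smooth functions of uniformly bounded elements of $\Sy(1)$. From \eqref{LG} and the identities
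\[
L=\frac{2S+\rho\Lb}{t+r},\qquad\bpa_i=\omega_iL+\frac1r\sum_j\omega_j\Omega_{ji},\qquad\pa_t=\frac{L+\Lb}2,\qquad\Omega_{0i}=t\bpa_i+\rho\,\omega_i\pa_t,
\]
we obtain the following rules. If $F\in\Sy(\varpi)$, then
\begin{equation}\label{rules}
LF,\ \ \bpa F,\ \ \pa_\alpha F+\tfrac12\ho_\alpha\Lb F\in\Sy(\varpi/t),\qquad\pa F\in\Sy(\varpi/\lra\rho),\qquad ZF\in\Sy(\varpi).
\end{equation}

\section{Construction of an approximate solution}\label{sec:app}

Let $t_0\ge2$ be a constant, independent of $\eps$, to be fixed in Section \ref{sec:cut}. Choose a smooth $\psi_0:\R\to[0,1]$ that equals $1$ on $[3/4,5/4]$ and is supported in $(1/2,3/2)$. Put
\[
\psi=\psi_0(r/t)\big(1-\chi(t/t_0)\big),\qquad u_0=\eps r^{-1}U,\qquad\ua=\psi u_0,\qquad p=\rho+\psi\,(q-\rho).
\]
Outside $\D$ this means $\ua=0$ and $p=\rho$. In the region
\[
\D_1=\{t\ge2t_0,\ |\rho|\le t/4\}
\]
we have $\ua=u_0$ and $p=q$. Outside $\D_1$ we have $\lra\rho\gtrsim\tau$. Finally, set
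\[
Y=\frac{\eps}{4t}\,\mu V_q\,1_{\D_1},\qquad\bar\mu=|\mu(\eps\ln\tau-\delta,p,\omega)| .
\]

\begin{prop}\label{app}
The following bounds hold for all $t\ge0$ and $x\ne0$.
\begin{enumerate}[\rm(a)]
\item $|\pa^kZ^I\ua|\lesssim\eps\tau^{-1+C\eps}\lra\rho^{-k}b$ and $|Z^IP(\ua)|\lesssim\eps\tau^{-3+C\eps}b$.
\item $|\pa\ua|\lesssim\eps\tau^{-1}$ and $\pa_\alpha\pa_\beta\ua=\ho_\alpha\ho_\beta Y+O(\eps\tau^{-2+C\eps}\lra\rho^{-1})$.
\item $|p-\rho|\lesssim\tau^{C\eps}$, $|\bpa p|\lesssim\tau^{-1+C\eps}$, and $-p_t\sim\bar\mu\approx1$.
\item $|g^{\alpha\beta}(\bua)\,\pa_\alpha p\,\pa_\beta p|\lesssim\tau^{-2+C\eps}\lra\rho$.
\end{enumerate}
\end{prop}

\subsection{Setup}
The \emph{segment} of a point $(t,x)\in\D$ is the curve
\[
t'\mapsto(t',(t+r-t')\omega),\qquad t\le t'\le2(t+r)/3 .
\]
It lies in $\D$, it ends on the cone $r=t/2$, and $t'\sim t$ along it. Its tangent is $\Lb$, so $d\rho=-2\,dt'$ and $dq=\mu\,dt'$. Thus \eqref{qeq} is an ordinary differential equation on each segment. By \eqref{A1} it has a unique solution, which is smooth in $\D$, and $-\mu\approx1$. We also note that \eqref{red} and \eqref{A3} give
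\begin{equation}\label{mus}
|\mu_s/\mu|=|\mu H_q|\lesssim1 .
\end{equation}

Let $\varpi(z)$ be a product of powers of $\lra z$ and $\lra{z_-}$. We call $F(s,q,\omega)$ a \emph{symbol of size $\varpi$} if $|\pa_s^j\pa_q^k\pa_\omega^lF|\lesssim e^{Cs}\lra q^{-k}\varpi(q)$ for all $j,k,l$. For instance, $\mu+2$ is a symbol of size $\lra z^{-\gamma(z)}$.

\subsection{Estimates for $q$}

\begin{lem}\label{qlem}
We have $q-\rho\in\Sy(b)$. Every symbol of size $\varpi$ belongs to $\Sy(\varpi(\rho))$.
\end{lem}

\begin{proof}
Put $\varphi=q-\rho$. Then $\Lb\varphi=\mu+2$, and every $\Gamma^I\varphi$ vanishes on the cone $r=t/2$. Integrating along the segment in the variable $q$, we get
\[
|\varphi|\lesssim t^{C\eps}\int_{-\infty}^q\lra y^{-\gamma(y)}\,dy\lesssim t^{C\eps}b(q)\le t^{C\eps}.
\]
Hence $\varpi(q)\approx\varpi(\rho)$ for every $\varpi$ as above, and so $|\varphi|\lesssim t^{C\eps}b$.

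Let $F$ be a symbol of size $\varpi$. By the chain rule, $\Lb^k\Gamma^IF$ is a sum of terms
\begin{equation}\label{chain}
O(t^{-k_0})\,(\pa_s^j\pa_q^{d}\pa_\omega^lF)\prod_{i=1}^{d}\Lb^{k_i}\Gamma^{I_i}q,\qquad k_0+\dots+k_d=k,\quad\sum|I_i|\le|I| .
\end{equation}
Such a term is $O(t^{C\eps}\lra\rho^{-k}\varpi(\rho))$ as soon as its factors satisfy $|\Lb^{k_i}\Gamma^{I_i}q|\lesssim t^{C\eps}\lra\rho^{1-k_i}$. So the second assertion follows from the first.

We prove $|\Gamma^I\varphi|\lesssim t^{C\eps}b$ by induction on $|I|$. By \eqref{LG}, \eqref{chain} with $F=\mu+2$, and the induction hypothesis,
\[
\Lb\Gamma^I\varphi=\mu_q\,\Gamma^I\varphi+O(t^{C\eps}\lra\rho^{-\gamma(\rho)}).
\]
By \eqref{A2}, along the segment
\[
\int|\mu_q|\,dt'\lesssim(1+\eps\ln t)\int_\R\lra q^{-2}\,dq\lesssim1+\eps\ln t .
\]
Gronwall's inequality and \eqref{bint} complete the induction.

For $k\ge1$, the function $\Lb^k\Gamma^I\varphi$ is a linear combination of the $\Lb^{k-1}\Gamma^J(\mu+2)$ with $|J|\le|I|$. By \eqref{chain} and induction on $k$, it is $O(t^{C\eps}\lra\rho^{1-k-\gamma(\rho)})=O(t^{C\eps}\lra\rho^{-k}b)$.
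\end{proof}

Put $\nu=Lq=L(q-\rho)$. The lemma, \eqref{A1}, \eqref{A4} and \eqref{rules} give
\begin{equation}\label{classes}
\begin{gathered}
\mu,\mu^{-1}\in\Sy(1),\qquad U,U_s,H,H_s\in\Sy(b),\qquad V,V_s,H_q\in\Sy(b\lra\rho^{-1}),\\
V_q\in\Sy(b\lra\rho^{-2}),\qquad\nu\in\Sy(b/t).
\end{gathered}
\end{equation}

\begin{lem}\label{nulem}
We have $\nu-\eps t^{-1}\mu H\in\Sy(t^{-2}\lra\rho)$.
\end{lem}

\begin{proof}
Put $R=\nu/\mu-\eps t^{-1}H$. Since $L$ and $\Lb$ commute,
\[
\Lb\nu=L\mu=\mu_q\nu+\eps t^{-1}\mu_s,\qquad\Lb\mu=\mu_q\mu+\eps t^{-1}\mu_s .
\]
By \eqref{red}, $\Lb(\nu/\mu)=\eps t^{-1}H_q(\mu-\nu)$. Therefore
\[
\Lb R=-\eps t^{-1}H_q\nu+\eps t^{-2}H-\eps^2t^{-2}H_s\in\Sy(bt^{-2}).
\]
This bounds $\Lb^k\Gamma^IR$ for $k\ge1$. By \eqref{classes}, $R\in\Sy(b/t)$. On the cone $r=t/2$ we have $b\lesssim t^{-1}$, so $|\Gamma^IR|\lesssim t^{-2+C\eps}$ there. Integrating $\Lb\Gamma^IR$ along the segment and using \eqref{bint}, we get $|\Gamma^IR|\lesssim t^{-2+C\eps}\lra\rho$. Hence $R$ and $\mu R$ lie in $\Sy(t^{-2}\lra\rho)$.
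\end{proof}

\subsection{The equation for $u_0$}
If $F$ is a symbol of size $\varpi$, then $\Lb F=\mu F_q+\eps t^{-1}F_s$. By \eqref{rules}, $\pa_\alpha F=-\frac12\ho_\alpha\mu F_q$ modulo $\Sy(\varpi/t)$. We apply this to $U$ and then to $V$, and use $r^{-1}-t^{-1}\in\Sy(t^{-2}\lra\rho)$. This gives $u_0\in\eps\Sy(b/t)$ and
\begin{equation}\label{du0}
\pa_\alpha u_0+\frac\eps{2t}\ho_\alpha V\in\eps\Sy(bt^{-2}),\qquad\pa_\alpha\pa_\beta u_0-\frac\eps{4t}\ho_\alpha\ho_\beta\,\mu V_q\in\eps\Sy(bt^{-2}\lra\rho^{-1}).
\end{equation}
Taylor's formula now shows that $h(\bu_0)\in\Sy(t^{-1})$ and
\begin{equation}\label{hLL}
h^{\alpha\beta}(\bu_0)\ho_\alpha\ho_\beta-4\eps t^{-1}H\in\Sy(t^{-2}\lra\rho).
\end{equation}
Next we use $r\Box(r^{-1}U)=-L\Lb U+r^{-2}\sum_{i<j}\Omega_{ij}^2U$ and $\Lb U=V+\eps t^{-1}U_s$. Modulo $\eps\Sy(bt^{-3})$, we obtain
\begin{align*}
\Box u_0&\equiv-\eps t^{-1}LV=-\eps^2t^{-2}V_s-\eps t^{-1}\nu V_q,\\
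h^{\alpha\beta}(\bu_0)\pa_\alpha\pa_\beta u_0&\equiv\eps^2t^{-2}\mu HV_q,\\
f(\bu_0)&\equiv\tfrac14\eps^2t^{-2}F_2(V,V).
\end{align*}
The terms $V_s$ and $F_2(V,V)$ cancel by \eqref{red}. The terms containing $V_q$ cancel, up to the same error, by Lemma \ref{nulem}. Thus
\begin{equation}\label{Pu0}
P(u_0)\in\eps\Sy(bt^{-3}).
\end{equation}

Similarly, \eqref{rules} for $q-\rho$ gives $\pa_\alpha q=-\frac12\ho_\alpha\mu+O(t^{-1+C\eps})$. Moreover, $m^{\alpha\beta}\pa_\alpha q\,\pa_\beta q=-\mu\nu+r^{-2}\sum_{i<j}(\Omega_{ij}q)^2$. By \eqref{hLL} and Lemma \ref{nulem},
\begin{equation}\label{eik}
g^{\alpha\beta}(\bu_0)\pa_\alpha q\,\pa_\beta q=-\mu(\nu-\eps t^{-1}\mu H)+O(t^{-2+C\eps}\lra\rho)=O(t^{-2+C\eps}\lra\rho).
\end{equation}

\subsection{Proof of Proposition \ref{app}}\label{sec:cut}
We have $\psi\in\Sy(1)$, so $\ua\in\eps\Sy(b/t)$ and $p-\rho\in\Sy(b)$. With \eqref{rules}, this gives the first bound in (a) and the first two in (c).

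In $\D_1$, the rest of (a) and (b) follows from \eqref{Pu0}, \eqref{du0} and $|V|\lesssim1$. Outside $\D_1$ we have $\lra\rho\gtrsim\tau$, so each derivative of $\ua$ gains a factor $\tau^{-1}$. There $\pa\ua$, $\pa^2\ua$ and $f(\bua)$ separately obey the bounds required of the error terms.

To finish (c), we compute in $\D$
\[
-p_t=\big(1-\psi+\tfrac12\psi|\mu|\big)-\big(\tfrac12\psi\nu+\psi_t\,(q-\rho)\big).
\]
The first bracket is $\gtrsim t^{-C\eps}$. The second vanishes for $t\le t_0$ and is $O(t^{-1+C\eps})$. The constants here do not depend on $t_0$. We fix $t_0$ so large that the second bracket is at most half of the first in absolute value.

In $\D_1$ we then have $-p_t\sim|\mu|$, and $|\mu|\sim\bar\mu$ by \eqref{mus}. Outside $\D_1$, both $|\mu|$ (where defined) and $\bar\mu$ equal $2+O(\tau^{-1/2})$ by \eqref{A4}, and both are $\gtrsim\tau^{-C\eps}$ by \eqref{A1}. So they are $\sim1$ there, and so is $-p_t$. This proves (c).

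In $\D_1$, (d) is \eqref{eik}. Elsewhere we use $\pa_\alpha p=-p_t\ho_\alpha+\bpa_\alpha p$ and $m^{\alpha\beta}\ho_\alpha\ho_\beta=0$. The left side of (d) is then $O(\tau^{-1+C\eps})$, which suffices because $\lra\rho\gtrsim\tau$.\qed

\section{Energy estimate and Poincar\'e's lemma}\label{sec:en}

Put $\ell=1+\eps\ln\tau$, and define the locally Lipschitz weight
\[
w=(1+p_-)^{\gamma_1}\exp\big(K\ell\,(3-\arctan p)\big),
\]
where the constant $K\ge1$ is chosen in Lemma \ref{poincare}. For a scalar or vector function $\phi$, put
\[
\N[\phi]=|\pa\phi|+\tau^{1/4}\lra\rho^{-1}|\bpa\phi|+\xi|\phi|,\qquad\text{where }\xi=\frac{|p_t|}{1+|p|}.
\]
Proposition \ref{app}(c) gives
\begin{equation}\label{wequiv}
w\approx b^{-2},\qquad\lra p\approx\lra\rho,\qquad\xi\approx\lra\rho^{-1}.
\end{equation}
We have $|Y|\lesssim\eps\tau^{-1+C\eps}\lra\rho^{-2}$ by \eqref{classes}. In $\D_1$ we have $p=q$ and $|\mu|\sim|p_t|$. So \eqref{A3} yields
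\begin{equation}\label{Ybound}
|Y||\bpa\phi|+|G_3||Y||\pa\phi|+|G_2||Y||\phi|\lesssim\eps\tau^{-1}\N[\phi].
\end{equation}
All the borderline terms below will be estimated by this inequality.

In this section $t_1\ge0$, and $g^{\alpha\beta}(t,x)$ is a smooth symmetric matrix on $[t_1,\infty)\times\R^3$ such that
\begin{gather}
|g-m|\lesssim\eps^{1/2},\qquad|g^{\alpha\beta}\pa_\alpha p\,\pa_\beta p|\lesssim\tau^{-5/4}\lra\rho,\label{g1}\\
\pa_\sigma g^{\alpha\beta}=\ho_\sigma\ho_\lambda\,g_3^{\alpha\beta\lambda}\cdot Y+O(\eps^{1/2}\tau^{-1}).\label{g2}
\end{gather}
We write $\Box_g=g^{\alpha\beta}\pa_\alpha\pa_\beta$. The symbol $\iint_t$ denotes integration over $[t,\infty)\times\R^3$; under an integral in time, $\tau$ refers to the time of integration.

\begin{prop}\label{energy}
Let $\frac14\le a\le\frac12$ and $\phi\in C_c^\infty([t_1,\infty)\times\R^3)$. For $t\ge t_1$,
\[
\tau^a\int_{\R^3}w|\pa\phi(t)|^2\,dx+\iint_t\tau^{a-1}w\,\N[\phi]^2\lesssim\iint_t\tau^{a+1}w\,|\Box_g\phi|^2 .
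\]
The constant does not depend on $a$, $t_1$ or $\phi$.
\end{prop}

\subsection{Poincar\'e's lemma}

\begin{lem}\label{poincare}
If $K$ is large enough, then for $a$ and $\phi$ as above,
\[
\iint_t\tau^{a-1}w\,\xi^2|\phi|^2\lesssim\iint_t\tau^{a-1}w\,|\pa\phi|^2 .
\]
\end{lem}

\begin{proof}
Fix $x\ne0$. By \eqref{A2} and \eqref{mus}, we can choose $K$ so that
\[
|\pa_t\ln\bar\mu|\le K\ell\lra p^{-2}|p_t|+K\eps\tau^{-1}.
\]
Since $p_t<0$ and $3-\arctan p>1$, the right side is at most $\pa_t\big(K\ell(3-\arctan p)\big)$. Hence $\bar\mu\,w\,(1+p_-)^{-\gamma_1}$ is nondecreasing in $t$. Consider
\[
W=(1+r+p_-)^{a-1}\frac{\bar\mu\,w}{1+|p|}.
\]
Where $p>0$, we have $\pa_t\ln W\ge\xi$. Where $p<0$, we have $\pa_t\ln W\ge(\gamma_1-1)\xi-(1-a)\xi\ge\xi/4$. Because $\phi$ vanishes for large times,
\[
\frac14\int_t^\infty W\xi|\phi|^2\le\int_t^\infty W_t|\phi|^2\le2\int_t^\infty W|\phi||\phi_t| .
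\]
By the Cauchy--Schwarz inequality, $\int_t^\infty W\xi|\phi|^2\le64\int_t^\infty W\xi^{-1}|\phi_t|^2$. Proposition \ref{app}(c) shows that $1+r+p_-\sim\tau+r$, and hence that $W\xi^{-1}\sim(\tau+r)^{a-1}w$. Integrating in $x$, we obtain
\[
\iint_t(\tau+r)^{a-1}w\,\xi^2|\phi|^2\lesssim\iint_t\tau^{a-1}w\,|\phi_t|^2 .
\]
This controls the region $r\le2\tau$.

Where $r\ge2\tau$, we have $p=\rho\ge\tau$ and $\xi\sim1/r$. There $\ell(\pi/2-\arctan p)\le\ell/\tau\le1$, so $w\le e^K\inf_xw(t,\cdot)$. Hardy's inequality $\|r^{-1}\phi\|_{L^2(\R^3)}\le2\|\nabla\phi\|_{L^2(\R^3)}$ at each time controls this region.
\end{proof}

\subsection{Proof of Proposition \ref{energy}}
We may take $\phi$ scalar. Write $\phi_\alpha=\pa_\alpha\phi$, and consider the energy current
\[
\mathcal J^\alpha=\delta_0^\alpha\,g^{\beta\sigma}\phi_\beta\phi_\sigma-2g^{\alpha\beta}\phi_\beta\phi_t .
\]
It satisfies $\mathcal J^0=-g^{00}\phi_t^2+g^{ij}\phi_i\phi_j\sim|\pa\phi|^2$ and
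\[
\pa_\alpha\mathcal J^\alpha=-2\phi_t\Box_g\phi+(\pa_tg^{\alpha\beta})\phi_\alpha\phi_\beta-2(\pa_\alpha g^{\alpha\beta})\phi_\beta\phi_t .
\]
Insert \eqref{g2} and $\phi_\alpha=-\ho_\alpha\phi_t+\bpa_\alpha\phi$. The last two terms become
\[
(G_3\cdot Y)\phi_t^2+O\big(|Y||\bpa\phi||\pa\phi|+\eps^{1/2}\tau^{-1}|\pa\phi|^2\big).
\]
So \eqref{Ybound} gives
\begin{equation}\label{div}
|\pa_\alpha\mathcal J^\alpha|\le2|\phi_t||\Box_g\phi|+C\eps^{1/2}\tau^{-1}\N[\phi]^2 .
\end{equation}

Next we differentiate the weight. Put $\zeta_\alpha=\pa_\alpha p/|p_t|$ and $X_\alpha=\pa_\alpha+\zeta_\alpha\pa_t$. Then $\zeta_0=-1$ and $X_0=0$. By Proposition \ref{app}(c), $|X\phi-\bpa\phi|\lesssim\tau^{-1+C\eps}|\pa\phi|$. Almost everywhere,
\[
\pa_\alpha\ln(\tau^aw)=\frac{a+K\eps(3-\arctan p)}\tau\,\delta_\alpha^0-\eta\,\zeta_\alpha,\qquad\eta=|p_t|\Big(\frac{K\ell}{\lra p^2}+\frac{\gamma_11_{p<0}}{1+|p|}\Big).
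\]
Here $\tau^{-C\eps}\lra\rho^{-2}\lesssim\eta\lesssim\tau^{C\eps}\lra\rho^{-1}$. Expanding the square gives
\[
-\zeta_\alpha\mathcal J^\alpha=g^{ij}X_i\phi\,X_j\phi-g^{\alpha\beta}\zeta_\alpha\zeta_\beta\,\phi_t^2,
\]
and $\eta\,|g^{\alpha\beta}\zeta_\alpha\zeta_\beta|\lesssim\tau^{-9/8}$ by \eqref{g1}. Hence, for some $c>0$,
\begin{equation}\label{bulk}
\mathcal J^\alpha\pa_\alpha\ln(\tau^aw)\ge c\,\tau^{-1}\big(|\pa\phi|^2+\tau^{1/2}\lra\rho^{-2}|\bpa\phi|^2\big)-C\tau^{-9/8}|\pa\phi|^2 .
\end{equation}

Let $E(t)=\tau^a\int w\mathcal J^0\,dx$, and let $B(t)$ be the integral on the right in the proposition. Integrate $\pa_\alpha(\tau^aw\mathcal J^\alpha)$ over $[t,\infty)\times\R^3$. By \eqref{div}, \eqref{bulk} and Lemma \ref{poincare}, with a smaller $c$,
\[
E(t)+(c-C\eps^{1/2})\iint_t\tau^{a-1}w\,\N[\phi]^2\le2\iint_t\tau^aw\,|\phi_t||\Box_g\phi|+C\int_t^\infty\tau^{-9/8}E .
\]
For small $\eps$, the Cauchy--Schwarz inequality gives
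\[
E(t)+\frac c2\iint_t\tau^{a-1}w\,\N[\phi]^2\le CB(t)+C\int_t^\infty\tau^{-9/8}E .
\]
Since $B$ is nonincreasing and $\tau^{-9/8}$ is integrable, Gronwall's inequality gives $E\lesssim B$. The last integral is then $O(B(t))$.\qed

\section{Continuity argument}\label{sec:cont}

\subsection{Setup}
Fix $T\ge1$. As in \cite{Yu22}, we look for $u=\ua+v$ such that $P(u)=(1-\chi(t/T))P(\ua)$, with $v=0$ for $t\ge2T$. With $g=g(\bu)$, the equation for $v$ is
\begin{equation}\label{veq}
\Box_gv=-\big(h^{\alpha\beta}(\bu)-h^{\alpha\beta}(\bua)\big)\pa_\alpha\pa_\beta\ua+f(\bu)-f(\bua)-\chi(t/T)P(\ua).
\end{equation}

\begin{prop}\label{exist}
For each $n\ge12$ there are $\eps_n,C_n>0$ with the following property. For $0<\eps<\eps_n$ and every $T\ge1$, equation \eqref{veq} has a unique solution $v=v^T\in C_c^\infty([0,\infty)\times\R^3)$ that vanishes for $t\ge2T$. It satisfies
\begin{equation}\label{good}
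\sum_{[I]\le n}\|b^{-1}\pa Z^Iv(t)\|_{L^2}\le C_n\eps\tau^{-1/2+C_n\eps}\qquad(t\ge0).
\end{equation}
\end{prop}

Equation \eqref{veq} has a scalar principal part and smooth coefficients. On a bounded time interval, it reduces to \eqref{qwe} for large $|x|$. We use the standard local theory for such equations; see \cite[\S6.4]{Hor}, or \cite{Kato} and \cite[Chapter 2]{Maj} applied to the symmetric hyperbolic system for $(v,\pa v)$. It states the following. Data in $C_c^\infty$ for which $|g-m|$ is below a small absolute constant give a unique smooth local solution, in either time direction. This solution has bounded support on bounded time intervals. It can be continued as long as $|g-m|$ stays below that constant and $v$, $\pa v$, $\pa^2v$ stay bounded.

Suppose, then, that $v$ is a solution on $[t_1,\infty)$, where $t_1\ge0$, and that
\begin{equation}\label{boot}
\sum_{[I]\le n}\|b^{-1}\pa Z^Iv(t)\|_{L^2}\le\eps^{1/2}\tau^{-2/5}\qquad(t\ge t_1).
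\end{equation}
We will show that \eqref{good} holds for $t\ge t_1$.

\subsection{The pointwise bounds}
Let $k\le2$ and $[J]\le n/2$, so that $[J]\le n-6$. Lemma \ref{decay} gives
\begin{equation}\label{pv}
|\pa^kZ^Jv|\lesssim\eps^{1/2}\tau^{-2/5}(\tau+r)^{-1}\lra\rho^{1/2-k}.
\end{equation}
Put $\theta=\tau^{-2/5}(\tau+r)^{-1/2}$. Since $\ua$ is supported in $\D$, we obtain
\begin{equation}\label{pz}
|\pa^kZ^Jz|\lesssim\eps^{1/2}\theta\lra\rho^{-k}\qquad\text{for }z=v\text{ and for }z=\ua .
\end{equation}
For $z=\ua$ this holds for every $J$, by Proposition \ref{app}(a).

Now $|g-m|\lesssim\eps^{1/2}$ and $|g(\bu)-g(\bua)|\lesssim\tau^{-7/5}\lra\rho^{1/2}$. So \eqref{g1} follows from Proposition \ref{app}(c) and (d). Also
\[
\pa_\sigma g^{\alpha\beta}=g_2^{\alpha\beta}\cdot\pa_\sigma u+g_3^{\alpha\beta\lambda}\cdot\pa_\sigma\pa_\lambda u+O(\eps\theta^2).
\]
So \eqref{g2} follows from \eqref{pv} and Proposition \ref{app}(b). Proposition \ref{energy} therefore applies to $g=g(\bu)$.

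\subsection{The commuted equation}

\begin{lem}\label{commuted}
There is a constant $\Lambda=\Lambda(n)\ge0$ such that, for $[I]\le n$ and $t\ge t_1$,
\[
|\Box_gZ^Iv|\lesssim\frac{\eps^{1/2}}\tau\sum_{[J]\le[I]}\tau^{\Lambda\eps([I]-[J])}\N[Z^Jv]+\eps\tau^{-3+C\eps}b\,1_\D .
\]
\end{lem}

\begin{proof}
Apply $\widehat Z^I$ to \eqref{veq}. The term $\chi(t/T)P(\ua)$ produces the last term in the lemma, because $\chi(t/T)\in\Sy(1)$ uniformly in $T$. By Leibniz's rule and \eqref{comm}, the difference $\widehat Z^I\Box_gv-\Box_gZ^Iv$ is a linear combination of terms of two kinds:
\begin{align}
&(\pa_\sigma g^{\alpha\beta})\,\pa_\alpha\pa_\beta Z^Jv,&&[J]=[I]-1,\label{kind1}\\
&Z^{J'}(h(\bu))\,\pa^2Z^Jv,&&[J]\le[I]-2,\quad[J]+[J']\le[I].\label{kind2}
\end{align}
The first kind arises when a single translation, and nothing else, falls on $g$. For any $\phi$ we have $\pa_\alpha\pa_\beta\phi=\ho_\alpha\ho_\beta\phi_{tt}+O(|\bpa\pa\phi|)$. By \eqref{g2} and \eqref{Ybound}, the term \eqref{kind1} is therefore $O(\eps^{1/2}\tau^{-1}\sum_\beta\N[\pa_\beta Z^Jv])$. This is acceptable, since $\pa_\beta Z^J$ has weighted length $[I]$.

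It remains to treat \eqref{kind2} and the terms that come from the two differences in \eqref{veq}. Expand $h$ and $f$ by Taylor's formula, with remainders of order two and four respectively. Write each difference as an integral along the line from $\bua$ to $\bu$. The remaining terms are then sums of products
\begin{equation}\label{mono}
c\prod_{j=1}^l\pa^{k_j}Z^{J_j}z_j,\qquad z_j\in\{\ua,v\},\quad k_j\le2,\quad\sum[J_j]\le[I],
\end{equation}
in which $c$ is a bounded function, $l\ge2$, and at least one $z_j$ is $v$. A factor $\pa^2Z^Jv$ occurs only with $[J]\le[I]-2$. Moreover,
\[
l+\sum k_j\ge4 .
\]
Indeed, by \eqref{taylor} the quadratic terms of $P$ contain at least two derivatives, and the cubic terms contain at least one. Taking differences or applying vector fields decreases neither $l$ nor $\sum k_j$.

\emph{Case 1: $l\ge3$, or $l=2$ and $z_1=z_2=v$.} Among the factors containing $v$, choose one, $\pa^kZ^Jv$, for which $[J]$ is largest. By \eqref{wequiv} if $k=0$, and by \eqref{KS} if $k=2$,
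\[
|\pa^kZ^Jv|\lesssim\tau^{C\eps}\lra\rho^{1-k}\sum_{[J']\le[I]}\N[Z^{J'}v].
\]
Every other factor containing $v$ has $[J_j]\le n/2$, so \eqref{pv} and \eqref{pz} apply to all the other factors. Their product, multiplied by $\lra\rho^{1-k}$, is bounded by a constant times $\eps^{1/2}$ times
\[
\begin{cases}
\tau^{-7/5}\lra\rho^{-1/2}&\text{if }l=2,\\
\theta^2\le\tau^{-9/5}&\text{if }l\ge3\text{ and }\sum k_j\ge1,\\
\theta^3\lra\rho\lesssim\tau^{-17/10}&\text{if }l\ge4\text{ and }\sum k_j=0 .
\end{cases}
\]
In each case the power of $\tau$ absorbs the factor $\tau^{C\eps}$ and leaves at most $\tau^{-1}$.

\emph{Case 2: the product is $c\,\pa^{k'}Z^{J'}\ua\,\pa^kZ^Jv$ with $[J]<[I]$.} Here $k+k'\ge2$. If $k\le1$, Proposition \ref{app}(a) and \eqref{wequiv} bound the product by $C\eps\tau^{-1+C\eps}\N[Z^Jv]$. If $k=2$, the bound is $C\eps\tau^{-1+C\eps}\sum_\beta\N[\pa_\beta Z^Jv]$, and $\pa_\beta Z^J$ has weighted length at most $[I]-1$. In both cases the weighted length has dropped. We choose $\Lambda$ larger than the constants $C$ in these exponents.

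\emph{Case 3: as in Case 2, but $[J]=[I]$.} Now every field has fallen on $v$, and no commutator has been taken. With $\phi=Z^Iv$, these products add up to
\[
-\big(g_2^{\alpha\beta}\cdot\phi+g_3^{\alpha\beta\lambda}\cdot\pa_\lambda\phi\big)\pa_\alpha\pa_\beta\ua+f_2^{\alpha\beta}(\pa_\alpha\ua,\pa_\beta\phi)+f_2^{\alpha\beta}(\pa_\alpha\phi,\pa_\beta\ua).
\]
By Proposition \ref{app}(b) and \eqref{wequiv}, this equals
\[
-(G_2\cdot\phi)Y+(G_3\cdot\phi_t)Y+O\big(|Y||\bpa\phi|+\eps\tau^{-1}\N[\phi]\big),
\]
which is $O(\eps\tau^{-1}\N[\phi])$ by \eqref{Ybound}.
\end{proof}

\subsection{Proof of Proposition \ref{exist}}
For $[I]\le n$ put $a_I=\frac12-2\Lambda\eps[I]$, which lies in $[\frac14,\frac12]$ for small $\eps$. Lemma \ref{commuted} gives
\[
\tau^{a_I+1}|\Box_gZ^Iv|^2\lesssim\eps\sum_{[J]\le n}\tau^{a_J-1}\N[Z^Jv]^2+\eps^2\tau^{-9/2+C\eps}b^2\,1_\D .
\]
By \eqref{wequiv}, $\int wb^2\,1_\D\,dx\lesssim\tau^{3+C\eps}$. Apply Proposition \ref{energy} to each $Z^Iv$ with $a=a_I$, and sum over $[I]\le n$. With $\mathcal M(t)=\sum_{[I]\le n}\iint_t\tau^{a_I-1}w\,\N[Z^Iv]^2$, the result is
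\[
\sum_{[I]\le n}\tau^{a_I}\int w|\pa Z^Iv(t)|^2\,dx+\mathcal M(t)\le C\eps\mathcal M(t)+C\eps^2\tau^{-1/2+C\eps}.
\]
The quantity $\mathcal M(t)$ is finite because $v$ has compact support, so we can absorb it on the left. By \eqref{wequiv}, we obtain \eqref{good} for $t\ge t_1$, with a constant independent of $t_1$ and $T$.

For small $\eps$, the right side of \eqref{good} is at most half of the right side of \eqref{boot}. The bound \eqref{boot} holds trivially for $t_1=2T$. As long as it holds, \eqref{pz} verifies the continuation criterion. By continuity, the solution extends to $t=0$ and satisfies \eqref{good} throughout.\qed

\section{Limit as $T\to\infty$}\label{sec:lim}

We now prove Theorem \ref{main}. Take $\eps$ smaller than $1/(2t_0)$ and smaller than $\eps_n$ for all $12\le n\le2N+8$. By uniqueness, $v^T$ does not depend on $n$. For each $I$ with $|I|\le N+1$, apply \eqref{good} and Lemma \ref{decay} with $n=\max\{12,2|I|+6\}$. For $v=v^T$, $t\ge0$ and $k=0,1$, we obtain
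\begin{equation}\label{final}
\begin{aligned}
\|b^{-1}\pa Z^Iv(t)\|_{L^2}&\lesssim_I\eps\tau^{-1/2+C_I\eps},\\
|\pa^kZ^Iv|&\lesssim_I\eps\tau^{-1/2+C_I\eps}(\tau+r)^{-1}\lra\rho^{1/2-k}b .
\end{aligned}
\end{equation}
The constants are independent of $T$ and $N$.

By the Arzel\`a--Ascoli theorem, a sequence $v^{T_j}$ with $T_j\to\infty$ converges in $C^N_{\rm loc}([0,\infty)\times\R^3)$ to a function $v$. Since $P(\ua+v^T)=0$ for $t\le T$, and $N\ge2$, the function $u=\ua+v$ is a $C^N$ solution of \eqref{qwe} on $\{t\ge0\}$. For $|I|\le N-1$ the bounds \eqref{final} pass to the limit, the first one by Fatou's lemma.

Let $t\le1/\eps$. Then $\tau^{C\eps}\lesssim1$, and Proposition \ref{app}(a) gives
\[
\|b^{-1}\pa Z^I\ua(t)\|_{L^2}^2\lesssim\eps^2\tau^{-2}\int_0^{3t/2}\lra{r-t}^{-2}r^2\,dr\lesssim\eps^2 .
\]
Together with \eqref{final}, this proves the second bound in (i).

Let $t\ge1/\eps$. Outside $\D$ we have $\tilde u=v$, and in $\D$ we have $\tilde u=v+(\psi-1)u_0$. The function $(\psi-1)u_0$ lies in $\eps\Sy(b/t)$, and it vanishes unless $t/4\le|\rho|\le t/2$. Hence
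\[
|\pa^kZ^I((\psi-1)u_0)|\lesssim\eps t^{-1-k+C\eps}b .
\]
So this function obeys \eqref{final}, and therefore $\tilde u$ does too. This gives the first bound in (i) and the first bound in (ii). It also gives the second bound in (ii), after doubling $C_I$, because $(\tau+r)^{-1}\lra\rho^{1/2}b$ is comparable to the three-term expression there.

Finally, in $\D$ we have
\[
\Lb u-\eps r^{-1}\mu U_q=\Lb\tilde u+\eps r^{-2}U+\eps^2(rt)^{-1}U_s .
\]
The first term on the right has just been estimated. The other two are $O(\eps t^{-2+C\eps}b)$, and $t^{-2}\lesssim t^{-3/2}\lra\rho^{-1/2}$ in $\D$. This proves the last bound in (ii), and with it Theorem \ref{main}.\qed

\end{document}
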